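\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defn}{Definition}[section]

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Var}{{\rm Var}\,}

\begin{document}

\title[Ritt measures and weak type inequalities]
{The Ritt property implies weak type inequalities for convolution powers on $\ell^1(\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the convolution powers of every Ritt probability measure on $\Z$ satisfy weak type $(1,1)$ maximal, square function and variation inequalities of all orders. This removes the smoothness hypothesis from theorems of Cuny and of Hults and Reinhold-Larsson. We also show that a first order form of that hypothesis already implies the Ritt property. For measures with monotone tails, or attracted to a stable law, the Ritt property is equivalent to bounded angular ratio. For general symmetric measures it is not, and the square function may fail to be of weak type.
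\end{abstract}

\maketitle

\section{Introduction}

Fix a probability measure $\mu$ on $\Z$ and write $Tf=\mu*f$, $\Delta=I-T$ and $\hat\mu(\theta)=\sum_k\mu(k){\rm e}^{ik\theta}$. An invertible measure preserving transformation $\tau$ gives rise to the operator $P_\mu(\tau)f=\sum_k\mu(k)f\circ\tau^k$. The pointwise behaviour of its powers is controlled by the following operators on $\Z$, where $m\in\N=\{0,1,\ldots\}$ and $q>2$:
\begin{gather*}
M_mf=\sup_{n\ge1}n^m|T^n\Delta^mf|,\qquad
s_mf=\Big(\sum_{n\ge1}n^{2m+1}|T^n\Delta^{m+1}f|^2\Big)^{1/2},\\
V_{m,q}f=\sup_{1\le n_0<n_1<\cdots}\Big(\sum_i\big|n_{i+1}^mT^{n_{i+1}}\Delta^mf-n_i^mT^{n_i}\Delta^mf\big|^q\Big)^{1/q}.
\end{gather*}

\begin{defn}
The measure $\mu$ is strictly aperiodic if $|\hat\mu|<1$ on $(0,2\pi)$. It has bounded angular ratio (BAR) if, in addition, there is $B>0$ with
\begin{equation}\label{BAR}
|1-\hat\mu(\theta)|\le B(1-|\hat\mu(\theta)|)\qquad\forall\theta\in\R\,.
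\end{equation}
It is Ritt if $\sup_nn\|\mu^{*n}-\mu^{*(n+1)}\|_1<\infty$. We write $\RR$ for the set of Ritt probability measures.
\end{defn}

The theory in $\ell^p(\Z)$, $p>1$, is well understood, and we need two facts from it. The first is due to Le Merdy and Xu \cite{LX12,LX13}. The second follows from Marcinkiewicz interpolation and \cite[Theorem 1.1]{Cuny}; see also \cite{Losert,CCL}. Throughout, an operator $\NN$ is \emph{of weak type} if $\lambda\,\#\{\NN f>\lambda\}\le C\|f\|_1$ for all $f\in\ell^1(\Z)$ and $\lambda>0$.

\begin{theo}\label{known}
\begin{itemize}
\item[$(i)$] If $\mu$ is Ritt or has BAR, then $M_m$, $s_m$ and $V_{m,q}$ are bounded on $\ell^2(\Z)$ for all $m\in\N$ and $q>2$.
\item[$(ii)$] If $\mu$ is strictly aperiodic and $M_0$ is of weak type, then $\mu$ has BAR.
\end{itemize}
\end{theo}

At $p=1$ there are two problems, both studied by Cuny \cite{Cuny}.

\smallskip
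{\bf - Question 1:} When are the operators above of weak type?

{\bf - Question 2:} When is $\mu$ Ritt?
\smallskip

The weak type of $M_0$ was proved by Bellow, Jones and Rosenblatt \cite{BJR} for symmetric $\mu$ with $(\mu(n))_{n\in\N}$ non-increasing, by Bellow and Calder\'on \cite{BC} for centered $\mu$ with a second moment, and by Wedrychowicz \cite{Wed} for some measures of infinite variance. Dungey \cite{Dungey} gave sufficient conditions for the Ritt property.

Cuny introduced the class $\HH$ of measures satisfying the following hypothesis ${\bf(H)}$: $\hat\mu$ is $C^2$ on $(0,\pi]$, and there is a function $\psi$, continuous on $[0,\pi]$ and $C^1$ on $(0,\pi]$, with $\psi(0)=0$ and
\begin{equation}\label{H}
|\hat\mu|\le1-c\psi,\qquad|\theta\hat\mu'|\le C\psi,\qquad|\hat\mu'|\le C\psi',\qquad|\theta\hat\mu''|\le C\psi'.
\end{equation}
His main theorem \cite[Theorem 1.2]{Cuny} states that $M_0$ is of weak type for $\mu\in\HH$, and that every $M_m$ is of weak type for $\mu\in\HH\cap\RR$. Hults and Reinhold-Larsson \cite{HR} later obtained the weak type of $s_m$ and $V_{m,q}$ under a version of ${\bf(H)}$ together with $\psi\le C\theta\psi'$, and asked what happens for general Ritt operators.

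Our main result is that no hypothesis on the derivatives of $\hat\mu$ is needed.

\begin{theo}\label{main}
Let $\mu\in\RR$. Then $M_m$, $s_m$ and $V_{m,q}$ are of weak type for all $m\in\N$ and $q>2$.
\end{theo}

By Calder\'on's transference principle \cite{Cal} the same inequalities hold for $P_\mu(\tau)$. A sequence of finite $q$-variation converges, so $P_\mu(\tau)^nf$ converges almost everywhere for every $\mu\in\RR$ and $f\in L^1$.

The next result shows that Theorem \ref{main} contains both of Cuny's statements, and that the last two inequalities in \eqref{H} can be dropped.

\begin{theo}\label{firstorder}
Assume that $\hat\mu$ is $C^1$ on $(0,\pi]$ and that
\begin{equation}\label{M}
|\theta\hat\mu'(\theta)|\le C_0(1-|\hat\mu(\theta)|)\qquad\forall\theta\in(0,\pi]\,.
\end{equation}
Then $\mu$ is Ritt. In particular $\HH\subset\RR$.
\end{theo}

Earlier Fourier criteria for the Ritt property \cite{Dungey,Cuny} assume a power-like behaviour of $1-|\hat\mu|$ at $0$, which \eqref{M} does not.

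The examples of \cite{Cuny} are built from measures with a second moment or with completely monotone coefficients. We treat two much larger classes. For $a>0$ put
$$
Q(a)=\sum_{k\in\Z}\min(1,k^2/a^2)\,\mu(k)\,.
$$

\begin{theo}\label{classes}
Let $\mu$ be strictly aperiodic and satisfy one of the following conditions:
\begin{itemize}
\item[${\bf(F)}$] $a^2\sum_{|k|>a}\mu(k)\le C\sum_{|k|\le a}k^2\mu(k)$ for all large $a$;
\item[${\bf(D)}$] there are $D,k_0\ge1$ such that $\mu(k)\le D\mu(j)$ whenever $|j|\ge k_0$ and $1\le k/j\le2$.
\end{itemize}
Then the following are equivalent:
\begin{itemize}
\item[$(i)$] $\mu$ has BAR;
\item[$(ii)$] there is $C>0$ with $\big|\sum_{|k|\le a}k\mu(k)\big|\le CaQ(a)$ for all $a\ge1$;
\item[$(iii)$] $\mu$ is Ritt;
\item[$(iv)$] $M_0$ is of weak type.
\end{itemize}
\end{theo}

\noindent{\bf Remarks.} Condition ${\bf(F)}$ is Feller's condition of stochastic compactness. It holds in the domain of attraction of every stable law, the Gaussian included \cite[XVII.5]{Feller}. Condition ${\bf(D)}$ holds when both tails of $\mu$ are eventually monotone. Hence every symmetric $\mu$ with $(\mu(n))_{n\in\N}$ non-increasing is Ritt and satisfies all the inequalities of Theorem \ref{main}. This answers the second of the three questions in \cite[Section 6]{Cuny}.

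\smallskip

The other two questions ask whether BAR implies the Ritt property, a problem also raised by Dungey, and whether it implies the weak type of $s_0$. Both have negative answers.

\begin{theo}\label{counter}
There are measures $\mu$ with BAR which are not Ritt, and for which neither $s_0$ nor any $M_m$, $m\ge1$, is of weak type. One may require either of the following:
\begin{itemize}
\item[$(i)$] $\mu$ is symmetric and $\sum_k\varphi(k)\mu(k)<\infty$, where $\varphi\ge0$ is any given function with $\varphi(k)=o(k^2)$;
\item[$(ii)$] $\mu$ is supported on $\N$.
\end{itemize}
\end{theo}

By $(i)$, the second moment in \cite[Theorem 1.3]{Cuny} cannot be replaced by any weaker moment. We do not decide whether BAR implies the weak type of $M_0$, but it does so along lacunary sequences.

\begin{theo}\label{lacunary}
Let $\mu$ have BAR, and let $(n_i)$ be positive integers with $\inf_in_{i+1}/n_i>1$. Then $f\mapsto\sup_i|T^{n_i}f|$ is of weak type.
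\end{theo}

Section 2 contains the proofs of Theorems \ref{main} and \ref{lacunary}. Section 3 gives a criterion for the Ritt property and proves Theorem \ref{firstorder}. Theorems \ref{classes} and \ref{counter} are proved in Sections 4 and 5, and Section 6 lists what remains open.

\smallskip

We write $S_n=X_1+\cdots+X_n$, where the $X_j$ are independent with law $\mu$. Thus $T^n\delta_x$ is the law of $x+S_n$. The adjoint $\check T$ of $T$ is convolution by $\check\mu(k)=\mu(-k)$, and $\check T^n\one_\Omega(x)=\PP(x+S_n\in\Omega)$. Constants $c,C$ may depend on $\mu$ and change from line to line. Since $\delta_0$ is a trivial case in Theorems \ref{main} and \ref{firstorder}, we assume $\mu\ne\delta_0$ in Sections 2 to 4. Then $T^nf\to0$ pointwise for $f\in\ell^1(\Z)$, because either $\mu$ is a point mass or $|\hat\mu|<1$ almost everywhere.

\section{A general criterion for weak type inequalities}

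For $m\ge1$ define
$$
W_mf=\sum_{n\ge0}(n+1)^{m-1}|T^n\Delta^mf|\,.
$$
Theorem \ref{main} will be deduced from the following statement.

\begin{theo}\label{general}
Let $\mu\in\RR$, and let $\NN$ be a sublinear operator from $\ell^1(\Z)$ to non-negative functions on $\Z$. Assume that, for some $A>0$ and $m\ge1$, we have $\|\NN f\|_2\le A\|f\|_2$ and $\NN f\le AW_mf$ for all $f\in\ell^1(\Z)$. Then $\NN$ is of weak type.
\end{theo}

\subsection{A decomposition adapted to the random walk}

We replace the intervals of the Calder\'on--Zygmund decomposition by sets produced by the walk. The bad pieces have the form $(I-T^N)b$, as in Duong and McIntosh \cite{DM}. The idea of spreading excess mass by the operator itself goes back to the filling scheme \cite{CO} and to partial balayage, which was recently applied to weak type estimates in \cite{OSS,SS,LLL}. Here each piece of mass is moved by a power of $T$ chosen for that piece.

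\begin{lem}\label{decomp}
Let $0\le f\in\ell^1(\Z)$ and $\lambda>0$. There are a set $\Omega\subset\Z$ with $\#\Omega\le\|f\|_1/\lambda$, an integer $0\le J\le2\|f\|_1/\lambda$, points $x_j\in\Z$ and integers $N_j\ge1$ such that
$$
f=g+\lambda\sum_{j=1}^J(I-T^{N_j})\delta_{x_j},\qquad0\le g\le3\lambda,\qquad\|g\|_1=\|f\|_1,
$$
and $\PP(x_j+S_{N_j-1}\in\Omega)>1/2$ for every $j$.
\end{lem}

\noindent{\bf Proof.} We construct non-negative functions $f_0=f,f_1,\ldots$, all of the same mass, and put $\Omega_j=\{f_j\ge\lambda\}$. If $f_{j-1}\le3\lambda$ we stop. Otherwise choose $x_j$ with $f_{j-1}(x_j)>3\lambda$, and let $N_j$ be the least $N$ such that $\PP(x_j+S_N\in\Omega_{j-1})\le1/2$. It exists because $\Omega_{j-1}$ is finite, and $N_j\ge1$ because $x_j\in\Omega_{j-1}$. Set
$$
f_j=f_{j-1}-\lambda\delta_{x_j}+\lambda T^{N_j}\delta_{x_j}.
$$
Then $f_j\ge0$ and $\Omega_{j-1}\subset\Omega_j$.

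Consider $\Phi(h)=\sum_k(h(k)-2\lambda)^+$. Subtracting $\lambda\delta_{x_j}$ lowers $\Phi$ by exactly $\lambda$. Adding $\lambda T^{N_j}\delta_{x_j}$ leaves all values outside $\Omega_{j-1}$ below $2\lambda$, and puts mass at most $\lambda/2$ on $\Omega_{j-1}$. Hence $\Phi(f_j)\le\Phi(f_{j-1})-\lambda/2$, and the construction stops after $J\le2\|f\|_1/\lambda$ steps. Take $g=f_J$ and $\Omega=\Omega_J$. The last assertion follows from the minimality of $N_j$ and from $\Omega_{j-1}\subset\Omega$. \hfill$\square$

\smallskip

The key point is that at times much smaller than $N_j$ the walk is very unlikely to be outside a suitable enlargement of $\Omega$. The proof uses the classical bound on the correlation between a sum of i.i.d.\ variables and a partial sum; see \cite{DKS} for its sharp form.

\begin{lem}\label{escape}
Let $\Omega\subset\Z$ and $\Omega^*=\{\sup_{n\ge0}\check T^n\one_\Omega>1/4\}$. If $N\ge1$ and $\PP(x+S_{N-1}\in\Omega)>1/2$, then
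$$
\PP(x+S_n\notin\Omega^*)\le8n/N\qquad\forall n\in\N\,.
$$
\end{lem}

\noindent{\bf Proof.} Since $x\in\Omega^*$, only $1\le n\le N-1$ needs an argument. Let $r=\lfloor(N-1)/n\rfloor\ge1$, so that $N\le(r+1)n\le2rn$. Put $Z=\one_\Omega(x+S_{N-1})$ and $Y_i=S_{in}-S_{(i-1)n}$ for $1\le i\le r$. The $Y_i$ are i.i.d., and
$$
\E(Z\,|\,Y_i)=F(Y_i),\qquad\mbox{where }F(y)=\check T^{N-1-n}\one_\Omega(x+y)
$$
does not depend on $i$. Let $v=\Var F(Y_1)$. The covariance of $Z$ and $F(Y_i)$ equals $v$, so
$$
0\le\Var\Big(Z-\sum_{i=1}^rF(Y_i)\Big)=\Var Z-rv\le\frac14-rv\,.
$$
Now $\E F(Y_1)>1/2$, while $F(Y_1)\le1/4$ on the event $\{x+S_n\notin\Omega^*\}$. By Chebyshev's inequality this event has probability at most $16v\le4/r\le8n/N$. \hfill$\square$

\subsection{Proof of Theorems \ref{general} and \ref{main}}

Let $\mu\in\RR$. Splitting $T^n$ into $m$ nearly equal powers gives the operator norm bounds on $\ell^1(\Z)$
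\begin{equation}\label{rittm}
\|T^n\Delta^m\|\le C_m(n+1)^{-m}\qquad\forall n,m\in\N\,.
\end{equation}

\begin{lem}\label{atom}
Let $\mu\in\RR$, $E\subset\Z$, $x\in\Z$ and $N\ge1$. Assume that $\|\one_ET^n\delta_x\|_1\le8n/N$ for all $n\in\N$. Then for every $m\ge1$,
$$
\|\one_E\,W_m(I-T^N)\delta_x\|_1\le C_m,
$$
where $C_m$ does not depend on $E$, $x$ or $N$.
\end{lem}

\noindent{\bf Proof.} Put $e_m(n)=\|\one_ET^n\Delta^m\delta_x\|_1$. We show by induction on $m\ge0$, as in Landau's inequality for derivatives, that
\begin{equation}\label{em}
e_m(n)\le\frac{C_m}{(n+1)^m}\Big(\frac{n+1}N\Big)^{2^{-m}}\qquad\forall n\in\N\,.
\end{equation}
For $m=0$ this follows from the assumption, and for $n+1\ge N$ it follows from \eqref{rittm}. Assume it for $m$, and let $n+1<N$. For every integer $h\ge1$,
$$
h\Delta=(I-T^h)+\Delta^2\sum_{0\le i<j<h}T^i ,
$$
and therefore
$$
e_{m+1}(n)\le\frac{e_m(n)+e_m(n+h)}h+\frac{h-1}2\|T^n\Delta^{m+2}\|\,.
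$$
Let $u=((n+1)/N)^{2^{-m-1}}\le1$ and $h=\lceil(n+1)u\rceil\le n+1$. Both $e_m(n)$ and $e_m(n+h)$ are at most $C(n+1)^{-m}u^2$. Since $h-1\le(n+1)u\le h$, we get $e_{m+1}(n)\le C(n+1)^{-m-1}u$. This proves \eqref{em}.

For $n\ge N$ we use $\|T^n\Delta^m(I-T^N)\|\le N\|T^n\Delta^{m+1}\|$. The norm to be estimated is then at most
$$
\sum_{n<N}(n+1)^{m-1}\big(e_m(n)+\|T^{n+N}\Delta^m\|\big)+N\sum_{n\ge N}(n+1)^{m-1}\|T^n\Delta^{m+1}\|\,.
$$
By \eqref{em} and \eqref{rittm}, this is bounded independently of $N$. \hfill$\square$

\smallskip

\noindent{\bf Proof of Theorem \ref{general}.} By sublinearity we may take $f\ge0$. Write $f=g+b$ as in Lemma \ref{decomp}. Then
$$
\#\{\NN g>\lambda\}\le A^2\|g\|_2^2/\lambda^2\le3A^2\|f\|_1/\lambda\,.
$$
Theorem \ref{known}$(i)$, applied to $\check\mu$, gives
$$
\#\Omega^*\le16\big\|\sup_{n\ge0}\check T^n\one_\Omega\big\|_2^2\le C\,\#\Omega\le C\|f\|_1/\lambda\,.
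$$
By Lemma \ref{escape}, Lemma \ref{atom} applies to each pair $(x_j,N_j)$ with $E=\Z\setminus\Omega^*$. Hence
$$
\#\{k\in E:\NN b(k)>\lambda\}\le A\|\one_EW_mb\|_1/\lambda\le AC_mJ\le2AC_m\|f\|_1/\lambda\,.
$$
These three sets cover $\{\NN f>2\lambda\}$. \hfill$\square$

\smallskip

\noindent{\bf Proof of Theorem \ref{main}.} The $\ell^2$ bounds are given by Theorem \ref{known}. Since $T^n\Delta^mf\to0$, we have pointwise
\begin{equation}\label{tele}
T^n\Delta^mf=\sum_{j\ge n}T^j\Delta^{m+1}f\,.
\end{equation}
This gives $M_mf\le W_{m+1}f$ for $m\ge0$, and $W_mf\le W_{m+1}f$ for $m\ge1$. Consequently
$$
(s_mf)^2\le M_{m+1}f\cdot W_{m+1}f\le(W_{m+2}f)^2 .
$$
Bounding the $q$-variation by the total variation, we also get
$$
V_{m,q}f\le\sum_{n\ge1}\Big((n+1)^m|T^n\Delta^{m+1}f|+m(n+1)^{m-1}|T^n\Delta^mf|\Big)\le(m+1)W_{m+1}f\,.
$$
So Theorem \ref{general} applies to all three operators. \hfill$\square$

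\smallskip

\noindent{\bf Remarks.} Theorem \ref{general} also holds with $W_r$, $r>0$ real, in place of $W_m$, and so covers the fractional orders considered in \cite{HR}. Indeed, for an integer $m>r$, expanding $(1-z)^{r-m}$ gives $\Delta^r=\sum_jc_jT^j\Delta^m$ with $0\le c_j\le C(j+1)^{m-r-1}$, whence $W_rf\le CW_mf$. The proofs above work unchanged on any countable abelian group on which $\mu^{*n}\to0$ pointwise.

\subsection{Lacunary sequences}

\noindent{\bf Proof of Theorem \ref{lacunary}.} Let $f\ge0$ and $\lambda>0$. We use the filling scheme of \cite{CO}: put $g_0=\min(f,\lambda)$, $h_0=f-g_0$ and
$$
g_n=\min\Big(Th_{n-1},\ \lambda-\sum_{r<n}g_r\Big),\qquad h_n=Th_{n-1}-g_n\qquad(n\ge1).
$$
All these functions are non-negative, and $g=\sum_rg_r$ satisfies $g\le\lambda$ and $\|g\|_1\le\|f\|_1$. Each $h_n$ vanishes outside $\Omega=\{g=\lambda\}$, and $\#\Omega\le\|f\|_1/\lambda$. By induction $T^nf=h_n+\sum_{r\le n}T^{n-r}g_r$. So outside $\Omega$ we have $T^nf\le\lambda+u_n+|v_n|$, where
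$$
u_n=\sum_{n/2<r\le n}T^{n-r}g_r,\qquad v_n=\sum_{r\le n/2}(T^{n-r}-T^n)g_r\,.
$$
Each $r$ lies in boundedly many of the intervals $(n_i/2,n_i]$, so $\sum_i\|u_{n_i}\|_1\le C\|f\|_1$.

Let $\check M_1$ be the operator $M_1$ associated with $\check\mu$. For $\phi\in\ell^2(\Z)$ and $r\le n/2$ we have $|(\check T^{n-r}-\check T^n)\phi|\le(2r/n)\check M_1\phi$. By duality and Theorem \ref{known}$(i)$, $\|v_n\|_2\le C\|w_n\|_2$ with $w_n=\sum_{r\le n/2}(r/n)g_r$. Lacunarity gives $\sum_iw_{n_i}\le Cg$, and so
$$
\sum_i\|v_{n_i}\|_2^2\le C\|g\|_2^2\le C\lambda\|f\|_1\,.
$$
By Chebyshev's inequality, $\#\{\sup_iT^{n_i}f>3\lambda\}\le C\|f\|_1/\lambda$. \hfill$\square$

\section{A general criterion for the Ritt property}

\subsection{Reduction to a smoothing property}

The next proposition is an instance of the discrete Beurling--Kato theory of Borichev, Gomilko and Tomilov \cite{BGT}. We include a proof of the form that we need.

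\begin{prop}\label{kato}
Let $\mu$ be strictly aperiodic. If there is an integer $K\ge1$ with $\limsup_n\|\mu^{*Kn}-\mu^{*(K+1)n}\|_1<2$, then $\mu$ is Ritt.
\end{prop}

\noindent{\bf Proof.} Let $p(z)=z^K-z^{K+1}$. Since $|p(-1)|=2$, the operators $p(T^n)-p(-1)I$ have uniformly bounded inverses on $\ell^1(\Z)$ for large $n$. As $1+z$ divides $p(z)-p(-1)$, the same holds for $I+T^n$. For $z={\rm e}^{\pm i\pi/n}$ we have $I+T^n=(T-z)\sum_{j<n}z^{n-1-j}T^j$, so $\|(z-T)^{-1}\|\le Cn$. Consecutive points of this form are at distance at most $\pi/n^2$. A Neumann series then gives
$$
\|({\rm e}^{i\theta}-T)^{-1}\|\le C/|\theta|
$$
for small $\theta\ne0$. By Wiener's lemma and strict aperiodicity, this extends to $0<|\theta|\le\pi$.

By another Neumann series, a bound of the same form holds at $\rho{\rm e}^{i\theta}$ for ${\rm e}^{-c|\theta|}\le\rho\le1$, if $c>0$ is small. Hence the curve $\Gamma=\{{\rm e}^{-c|\theta|+i\theta}:|\theta|\le\pi\}$ surrounds $\hat\mu(t)$ for every $t\in(0,2\pi)$. Comparing Fourier transforms, we find
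$$
T^n\Delta=\frac1{2\pi i}\int_\Gamma z^n(1-z)(z-T)^{-1}dz\,.
$$
The integrand has norm at most $C{\rm e}^{-cn|\theta|}$, so $\|T^n\Delta\|\le C/n$. \hfill$\square$

\smallskip

The function $Q$ is positive, continuous and non-increasing, it tends to $0$ at infinity, and $a^2Q(a)$ is non-decreasing. Also $1-{\rm Re}\,\hat\mu(\theta)\le2Q(a)$ for $|\theta|\le2/a$. If $\mu$ has BAR, then $|1-\hat\mu^n|\le nB(1-{\rm Re}\,\hat\mu)$, and the truncation inequality for characteristic functions gives
\begin{equation}\label{tight}
\PP(|S_n|>a)\le\frac a2\int_{-2/a}^{2/a}|1-\hat\mu(\theta)^n|\,d\theta\le4BnQ(a)\,.
\end{equation}

\begin{defn}
Put $\sigma_{n,y}=\mu^{*n}-\delta_y*\mu^{*n}$. We say that $\mu$ satisfies hypothesis ${\bf(S)}$ if there is $L\ge1$ such that $\|\sigma_{n,y}\|_1\le1$ for all integers $n,y\ge1$ with $nQ(y)\ge L$.
\end{defn}

\begin{prop}\label{smooth}
If $\mu$ has BAR and satisfies ${\bf(S)}$, then $\mu$ is Ritt.
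\end{prop}

\noindent{\bf Proof.} Fix an integer $K\ge8BL$. For large $n$ choose $a$ with $nQ(a)=1/(8B)$. By \eqref{tight}, $\PP(|S_n|\le a)\ge1/2$. By ${\bf(S)}$, $\|\sigma_{Kn,y}\|_1=\|\sigma_{Kn,|y|}\|_1\le1$ for $|y|\le a$. Hence
$$
\|\mu^{*Kn}-\mu^{*(K+1)n}\|_1\le\sum_y\mu^{*n}(y)\|\sigma_{Kn,y}\|_1\le3/2\,,
$$
and Proposition \ref{kato} applies. \hfill$\square$

\smallskip

To verify ${\bf(S)}$ we use Esseen's concentration inequality \cite{Esseen}. Let $Y_1,\ldots,Y_n$ be independent real variables, and let $Y_j'$ be an independent copy of $Y_j$. Then for all $a>0$, with an absolute constant $C$,
\begin{equation}\label{esseen}
\sup_x\PP\Big(x\le\sum_jY_j\le x+a\Big)\le C\Big(\sum_j\E\min\big(1,(Y_j-Y_j')^2/a^2\big)\Big)^{-1/2}.
\end{equation}
Suppose that $\mu$ charges two distinct integers $u$ and $v$. Every integer $k$ satisfies $|k|\le(1+|u|)\max(|k-u|,|k-v|)$, so $\E\min(1,(X_1-X_2)^2/a^2)\ge cQ(a)$. Therefore
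\begin{equation}\label{conc}
\sup_x\PP(|S_n-x|\le a)\le C(nQ(a))^{-1/2}.
\end{equation}

\subsection{Proof of Theorem \ref{firstorder}}

We first prove that $\mu$ has BAR. Put $w=1-|\hat\mu|^2$, so that $1-|\hat\mu|\le w\le2(1-|\hat\mu|)$. By \eqref{M}, $|w'(\theta)|\le2C_0w(\theta)/\theta$, and Gronwall's lemma gives
$$
w(t)\le\max(t/\theta,\theta/t)^{2C_0}\,w(\theta)\qquad\forall t,\theta\in(0,\pi]\,.
$$
If $w$ vanished at one point of $(0,\pi]$, it would vanish identically, and \eqref{M} would force $\mu=\delta_0$. So $\mu$ is strictly aperiodic.

Let $0<\theta\le\pi/2$. Integrating \eqref{M} over $[\theta,2\theta]$ gives $|\hat\mu(2\theta)-\hat\mu(\theta)|\le Cw(\theta)$. With $\xi={\rm e}^{i\theta X_1}$ we also have
$$
|\hat\mu(2\theta)-\hat\mu(\theta)^2|=|\E(\xi-\E\xi)^2|\le\E|\xi-\E\xi|^2=w(\theta)\,.
$$
Thus $|\hat\mu|\,|1-\hat\mu|\le Cw$ on $(0,\pi/2]$. Since $|1-\hat\mu|\le|\hat\mu|\,|1-\hat\mu|+2(1-|\hat\mu|)$, we obtain \eqref{BAR} there. On $[\pi/2,\pi]$ it holds by compactness.

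We now check ${\bf(S)}$, treating the tail of $\sigma_{n,y}$ as in the H\"ormander--Mikhlin theorem. Let $\phi=\hat\mu^n$. By \eqref{M}, $|\theta\phi'|\le C_0n|\hat\mu|^{n-1}(1-|\hat\mu|)\le C_0$. So $h(\theta)=(1-{\rm e}^{iy\theta})\phi'(\theta)$ satisfies $|h(\theta)|\le C\min(y,1/|\theta|)$, and its Fourier coefficients satisfy $\sum_k|h_k|^2\le Cy$. The function $\hat\sigma_{n,y}=(1-{\rm e}^{iy\theta})\phi$ is Lipschitz, and differentiating it gives
$$
ik\,\sigma_{n,y}(k)=h_k-iy\,\mu^{*n}(k-y)\,.
$$
By the Cauchy--Schwarz inequality, for $A\ge1$,
$$
\sum_{|k|>Ay}|\sigma_{n,y}(k)|\le CA^{-1/2}+A^{-1}.
$$
If $nQ(y)\ge L$, then $nQ(Ay)\ge L/A^2$, and \eqref{conc} gives
$$
\sum_{|k|\le Ay}|\sigma_{n,y}(k)|\le CAL^{-1/2}.
$$
Choosing $A$ large and then $L$ large proves ${\bf(S)}$. By Proposition \ref{smooth}, $\mu$ is Ritt. Finally, the first two inequalities in \eqref{H} imply \eqref{M}, so $\HH\subset\RR$. \hfill$\square$

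\section{Probability measures with regular tails}

Let $\mu$ be strictly aperiodic. Under each of ${\bf(F)}$ and ${\bf(D)}$ we shall prove that BAR implies ${\bf(S)}$, and that, with or without BAR,
\begin{equation}\label{lower}
1-{\rm Re}\,\hat\mu(\theta)\ge cQ(1/\theta)\qquad\forall\theta\in(0,\pi]\,.
\end{equation}

These two facts give Theorem \ref{classes}. The implications $(i)\Rightarrow(iii)\Rightarrow(iv)\Rightarrow(i)$ follow from Proposition \ref{smooth}, Theorem \ref{main} and Theorem \ref{known}$(ii)$. Next, a strictly aperiodic $\mu$ has BAR if and only if $|{\rm Im}\,\hat\mu|\le C(1-{\rm Re}\,\hat\mu)$ on $(0,1]$. We always have $1-{\rm Re}\,\hat\mu(\theta)\le2Q(1/\theta)$ and
$$
\Big|{\rm Im}\,\hat\mu(\theta)-\theta\sum_{|k|\le1/\theta}k\mu(k)\Big|\le Q(1/\theta)\,.
$$
Together with \eqref{lower}, this shows that $(i)$ and $(ii)$ are equivalent.

\subsection{Feller's condition}

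Put $G(a)=a^{-2}\sum_{|k|\le a}k^2\mu(k)$. Condition ${\bf(F)}$ says that $G(a)\ge\gamma Q(a)$ for some $\gamma>0$ and all large $a$. Since $1-{\rm Re}\,\hat\mu(\theta)\ge G(1/\theta)/4$, we get \eqref{lower} for small $\theta$, and then on $(0,\pi]$ by strict aperiodicity. Away from the integers $aQ'(a)=-2G(a)$, so $a^{2\gamma}Q(a)$ is eventually non-increasing. Hence
\begin{equation}\label{growth}
Q(a)\ge c(b/a)^{2\gamma}Q(b)\qquad\mbox{for }1/\pi\le a\le b\,.
\end{equation}

Assume BAR, and let $nQ(y)\ge L\ge1$. Choose $b\ge y$ with $nQ(b)=1$. Since $a^2Q(a)$ is non-decreasing, $b\ge\sqrt L\,y$. By \eqref{BAR}, \eqref{lower} and \eqref{growth}, we have $|\hat\mu(\theta)|^n\le\exp(-c(b|\theta|)^{2\gamma})$ for $1/b\le|\theta|\le\pi$. Therefore
$$
\|\sigma_{n,y}\|_\infty\le\frac y{2\pi}\int_{-\pi}^\pi|\theta|\,|\hat\mu(\theta)|^nd\theta\le Cy/b^2 .
$$
For $A\ge1$, split the sum at $|k|=2Ab$ and use \eqref{tight} and \eqref{growth}:
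$$
\|\sigma_{n,y}\|_1\le CAy/b+2\PP(|S_n|>Ab)\le CAL^{-1/2}+CA^{-2\gamma}.
$$
Choosing $A$ and then $L$ proves ${\bf(S)}$. \hfill$\square$

\subsection{Almost monotone tails}

Assume ${\bf(D)}$. We may suppose that $\mu$ has infinite support, since otherwise ${\bf(F)}$ holds. Consider the integer intervals $I=\pm[2^i,2^{i+1})$ with $2^i\ge\max(2,k_0)$. Let $I^+=\pm[2^{i+1},2^{i+2})$ be the next such interval, and let $U_I$ be the uniform law on $I$. Applying ${\bf(D)}$ twice, through the point $\pm2^{i+1}$, gives $\mu(k)\le D^2\mu(j)$ for $j\in I$ and $k\in I^+$. Thus
$$
\mu\ge\sum_Ip_IU_I,\qquad p_I=\mu(I^+)/(2D^2)\,.
$$
Moreover, writing $|I|=\#I$,
\begin{equation}\label{mix}
\sum_Ip_I\min(1,|I|^2/a^2)\ge cQ(a)\qquad\forall a>0\,.
\end{equation}
Indeed $|k|\le4|I|$ on $I^+$. The finitely many $k$ lying in no $I^+$ contribute at most $C\min(1,a^{-2})$ to $Q(a)$, which is controlled by any one non-zero term on the left. Since $1-|\hat U_I(\theta)|\ge c\min(1,|I|^2\theta^2)$ on $[0,\pi]$, inequality \eqref{lower} follows from \eqref{mix}.

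To prove ${\bf(S)}$, generate the $X_j$ independently in two stages. With probability $p_I$, give the index $j$ the label $I$, put $\ell_j=|I|$ and draw $X_j$ from $U_I$. With the remaining probability, put $\ell_j=0$ and draw $X_j$ from the normalized remainder of $\mu$.

Given the labels, the law of $S_n$ has a convolution factor $\kappa$ which is the convolution of the selected uniform laws. This factor is log-concave, so $\kappa(k)-\kappa(k-y)$ changes sign only once. By \eqref{esseen},
$$
\|\kappa-\delta_y*\kappa\|_1=2\max_x\kappa\big((x-y,x]\big)\le CZ^{-1/2},\qquad Z=\sum_{j=1}^n\min(1,\ell_j^2/y^2)\,.
$$
We have $\Var Z\le\E Z$, so $\PP(Z<\E Z/2)\le4/\E Z$. If $nQ(y)\ge L$, then $\E Z\ge cL$ by \eqref{mix}. Averaging over the labels gives $\|\sigma_{n,y}\|_1\le CL^{-1/2}+C/L$, which proves ${\bf(S)}$. \hfill$\square$

\medskip

\noindent{\bf Example.} Let $0<\alpha<2$, and let $\mu(\pm2^j)=c2^{-\alpha j}$ for $j\in\N$, with no other mass. This measure is symmetric and strictly aperiodic, and it satisfies ${\bf(F)}$. So it is Ritt, and Theorem \ref{main} applies. The kernel estimate $|\mu^{*n}(\ell+1)-\mu^{*n}(\ell)|\le C/\ell^2$, required by the method of \cite{BC,Cuny}, already fails for $n=1$. For $\alpha<1$, $\hat\mu$ is a nowhere differentiable Weierstrass function, so the inclusion $\HH\subset\RR$ is strict.

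\section{Probability measures with BAR that are not Ritt}

Let $\KK(\mu)\in[0,\infty]$ be the least constant such that
$$
\lambda\,\#\{|T^nf-T^{n'}f|>\lambda\}\le\KK(\mu)\Big(\frac{n'-n}n\Big)^{1/2}\|f\|_1
$$
for all $f\in\ell^1(\Z)$, $\lambda>0$ and $1\le n<n'\le2n$. For such $n$ and $n'$,
$$
|T^nf-T^{n'}f|\le\sum_{j=n}^{n'-1}|T^j\Delta f|\le\Big(\frac{n'-n}n\Big)^{1/2}\min(s_0f,M_1f)\,.
$$
By \eqref{tele}, $M_mf\le2M_{m+1}f$ for $m\ge1$. So if $\KK(\mu)=\infty$, then neither $s_0$ nor any $M_m$ with $m\ge1$ is of weak type, and $\mu$ is not Ritt. By Fatou's lemma the sets $\{\KK\le C\}$ are closed in $\ell^1(\Z)$. We shall find measures with $\KK(\mu)=\infty$ by Baire's theorem.

\subsection{A perturbation with an abrupt transition}

The perturbation reproduces the sharp threshold of the coupon collector problem. Let $q_1,\ldots,q_d$ be distinct odd primes with $\sum1/q_i\le1/2$, let $q=q_1\cdots q_d$, and let $R\ge1$ be an integer. For each $i$, let $\nu_i$ be a probability measure on $\Z$ whose image in $\Z/Rq\Z$ is uniform on the subgroup generated by $Rq/q_i$. For $0<\varepsilon<1$ put
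$$
\rho=\rho_1*\cdots*\rho_d,\qquad\rho_i=(1-\varepsilon)\delta_0+\varepsilon\nu_i\,.
$$

\begin{lem}\label{cutoff}
Let $d$ be large enough, and let $\varepsilon$ be small enough in terms of $d$ alone. Let $\mu_0$ be a probability measure on $\Z$ with
\begin{equation}\label{slow}
\sum_k\min(1,|k|/R)\,\mu_0^{*j}(k)\le1/64\qquad\mbox{for all }j\le2(\log d)/\varepsilon\,.
\end{equation}
Then $\KK(\mu_0*\rho)\ge\sqrt{\log d}/40$.
\end{lem}

\noindent{\bf Proof.} Let $T$ be convolution by $\mu_0*\rho$, and let
$$
F(x)=\prod_{i=1}^dF_i(x),\qquad F_i(x)=q_i\,\one_{\{q_i\ {\rm divides}\ \lfloor x/R\rfloor\}}\,.
$$
The function $F$ has period $Rq$ and mean $1$. Convolution by $\nu_i$ averages the factor $F_i$ to $1$ and does not affect the other factors. Hence
$$
\rho^{*j}*F=\prod_{i=1}^d\big((1-\varepsilon)^jF_i+1-(1-\varepsilon)^j\big)\,.
$$
The set where all the $F_i$ vanish has density at least $1/2$, and on it this function equals $\omega(j)=(1-(1-\varepsilon)^j)^d$.

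Take $n=\lceil(\log d-1)/\varepsilon\rceil$ and $n'=\lceil(\log d+1)/\varepsilon\rceil$. As $\varepsilon\to0$ and then $d\to\infty$, the difference $\omega(n')-\omega(n)$ tends to ${\rm e}^{-1/{\rm e}}-{\rm e}^{-{\rm e}}>1/2$. We may therefore assume
$$
\omega(n')-\omega(n)>\frac12,\qquad0<\frac{n'-n}n\le\frac3{\log d}\le1,\qquad n'\le\frac{2\log d}\varepsilon\,.
$$
The mean of $|\delta_k*F-F|$ is at most $2\min(1,|k|/R)$. By \eqref{slow}, the mean of $|T^jF-\rho^{*j}*F|$ is at most $1/32$ for $j=n,n'$. The sum of these two errors exceeds $1/4$ on a set of density at most $1/4$. Hence $|T^nF-T^{n'}F|>1/4$ on a periodic set of density at least $1/4$.

Finally let $f=F\one_{[0,NRq)}$, so that $\|f\|_1=NRq$. Since $F$ is bounded, $\|T^jf-\one_{[0,NRq)}T^jF\|_1=o(N)$ as $N\to\infty$, for fixed $j$. Taking $\lambda=1/5$ and letting $N\to\infty$ gives $1/20\le\KK(\mu_0*\rho)(3/\log d)^{1/2}$. \hfill$\square$

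\subsection{Proof of Theorem \ref{counter}}

In each case we define a complete metric space $\mathcal P$ of probability measures and show that $\KK$ is unbounded on every non-empty open subset. By Baire's theorem, $\{\KK=\infty\}$ is then dense in $\mathcal P$. It therefore meets the non-empty open set of measures charging two consecutive integers. Such measures are strictly aperiodic, and in both spaces they have BAR.

\smallskip

$(i)$ Let $\mathcal P$ consist of the symmetric probability measures with $\sum\varphi(k)\mu(k)<\infty$, with the distance $\sum_k(1+\varphi(k))|\mu(k)-\mu'(k)|$. The finitely supported ones are dense. Let $\mu_0$ be one of them, with variance $v$, and fix a large $d$ and the primes $q_i$.

Take $\nu_i$ uniform on $\{jRq/q_i:|j|<q_i/2\}$ and $\varepsilon=A/R^2$. The left side of \eqref{slow} is at most $\sqrt{jv}/R\le(2v\log d/A)^{1/2}$. So \eqref{slow} holds for a fixed large $A$, independently of $R$. The measure $\mu_0*\rho$ is symmetric and supported in $[-CR,CR]$, with $C$ independent of $R$. Its distance to $\mu_0$ is at most
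$$
2d\varepsilon\max_{|k|\le CR}(1+\varphi(k)),
$$
which tends to $0$ as $R\to\infty$. Since $d$ is arbitrarily large, Lemma \ref{cutoff} shows that $\KK$ is unbounded near $\mu_0$.

\smallskip

$(ii)$ Let $\eta$ be the probability measure with $\hat\eta(t)=1-(1-{\rm e}^{it})^{1/2}$. Its support is the set of positive integers. The number $1-\hat\eta(t)$ has argument in $[-\pi/4,\pi/4]$, and modulus comparable to $|t|^{1/2}$ on $[-\pi,\pi]$. Hence there is $B_0$ with
$$
|1-\hat\eta(t)|+2|t|\le B_0(1-|\hat\eta(t)|)\qquad\forall t\in[-\pi,\pi]\,.
$$
Let $\mathcal P$ be the set of probability measures on $\N$ satisfying \eqref{BAR} with $B=B_0+1$. It is closed in $\ell^1(\Z)$ and convex, and it contains $\delta_0$ and $\eta$. It is stable under convolution, because $|1-zz'|\le|1-z|+|z|\,|1-z'|$.

Let $\kappa_i$ be uniform on $\{jRq/q_i:0\le j<q_i\}$, and define $\nu_i$ by $\hat\nu_i(\theta)=\hat\kappa_i(\theta)\hat\eta(Rq\theta)$. It has the required image in $\Z/Rq\Z$. Given $\theta$, choose $t\in[-\pi,\pi]$ congruent to $Rq\theta$ modulo $2\pi$. Then $\hat\kappa_i(\theta-t/(Rq))\in\{0,1\}$ and $|\hat\kappa_i'|\le Rq$, so $|1-\hat\kappa_i(\theta)|\le1-|\hat\kappa_i(\theta)|+2|t|$. Therefore
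$$
|1-\hat\nu_i(\theta)|\le1-|\hat\kappa_i(\theta)|+B_0(1-|\hat\eta(t)|)\le B(1-|\hat\nu_i(\theta)|)\,.
$$
Thus $\nu_i\in\mathcal P$, and $\mu_0*\rho\in\mathcal P$ for every $\mu_0\in\mathcal P$. Moreover $\|\mu_0*\rho-\mu_0\|_1\le2d\varepsilon$. Given $\mu_0$ and a large $d$, take $\varepsilon$ as small as desired, and then take $R$ so large that \eqref{slow} holds. Lemma \ref{cutoff} shows that $\KK$ is unbounded near $\mu_0$. \hfill$\square$

\section{Discussion and open questions}

- Does BAR imply the weak type of $M_0$? We do not know the answer even for symmetric measures, and Theorem \ref{counter} says nothing about $M_0$. A counterexample could not be Ritt, could satisfy neither ${\bf(F)}$ nor ${\bf(D)}$, and could not be detected along a lacunary sequence.

\medskip

- Does the weak type of $s_0$, or of $M_1$, imply the Ritt property? A positive answer would turn Theorem \ref{main} into a characterization.

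\medskip

- The questions of \cite{HR} concern arbitrary Ritt operators on $L^1$, and Theorem \ref{main} treats convolution operators only. Lemma \ref{escape} uses the fact that the increments of the walk can be permuted, and we have no substitute for it for a general Markov operator.

\end{document}
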